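\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem*{teoremA}{Theorem A}
\newtheorem*{teoremB}{Theorem B}

\newcommand{\com}{\mathbb{C}}
\newcommand{\wcom}{\widehat{\mathbb{C}}}
\newcommand{\dis}{\mathbb{D}}
\newcommand{\Uc}{\mathcal{U}_c}
\newcommand{\eps}{\varepsilon}

\title[Explicit parameters for Fatou components of large connectivity]{\bf Explicit parameters for Fatou components of arbitrarily large connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Canela's theorem that the three escaping configurations of the family $B_{a,\lambda}(z)=z^3\frac{z-a}{1-\overline{a}z}+\frac{\lambda}{z^2}$ all occur, including the one with Fatou components of arbitrarily large finite connectivity. One elementary estimate locates parameters of the three types, for every $0<|a|<1$, in terms of the critical orbit of the unperturbed map. The same estimate gives multiply connected hyperbolic components around $\lambda=0$.
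\end{abstract}

\maketitle

\section{Introduction}

Let $f:\wcom\to\wcom$ be a rational map. Its Fatou set is the largest open set on which the iterates $f^n$ form a normal family, and its Julia set is the rest of the sphere. Each connected component of the Fatou set, or Fatou component, is mapped properly onto a Fatou component. The map is hyperbolic if every critical orbit converges to an attracting cycle. The books \cite{Bear,Mi} contain the background that we need.

We write $m(U)$ for the connectivity of a domain $U$, that is, the number of components of $\partial U$. A periodic Fatou component has $m(U)\in\{1,2,\infty\}$. Baker, Kotus and L\"u \cite{BKL} showed that preperiodic components can have any finite connectivity, using maps whose degree grows with the connectivity. Canela \cite{Can1,Can2} proved that a single map can have Fatou components of arbitrarily large finite connectivity.

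His examples are singular perturbations, of the kind introduced by McMullen \cite{McM1}, of Blaschke products:
\[
B_{a,\lambda}(z)=B_a(z)+\frac{\lambda}{z^2},\qquad B_a(z)=z^3\frac{z-a}{1-\overline{a}z},
\]
where $a\in\dis^*=\dis\setminus\{0\}$ and $\lambda\in\com^*=\com\setminus\{0\}$. The map $B_a$ has one critical point $c$ in $\dis^*$, which continues to a critical point $c_-=c_-(a,\lambda)$ of $B_{a,\lambda}$. Let $A(\infty)$ be the basin of attraction of $\infty$ and $A^*(\infty)$ its component containing $\infty$. When $c_-\in A(\infty)$, let $\Uc$ be the Fatou component of $c_-$.

By \cite[Theorem A]{Can1}, there is $\mathcal{C}(a)>0$ such that only three configurations are possible if $0<|\lambda|<\mathcal{C}(a)$ and $c_-\in A(\infty)$. The main theorem of \cite{Can2} asserts that each of them occurs for some $(a,\lambda)$. Our goal is to give a simpler proof of this theorem, in the following more precise form. Put
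\[
b_n=B_a^n(c),\qquad S_n=\{\lambda\,:\,|\lambda|=|a|\,|b_n|^5\}.
\]
The numbers $b_n$ are non-zero and tend to $0$.

\begin{teoremA}
Let $a\in\dis^*$ be arbitrary. For every large $n$ there are parameters $\lambda_{1,n},\lambda_{2,n},\lambda_{3,n}\in\com^*$ for which $c_-\in A(\infty)$ and the following hold.
\begin{enumerate}[a)]
\item For $\lambda=\lambda_{1,n}$, every Fatou component has connectivity $1$ or $2$, and $m(\Uc)=1$.
\item For $\lambda=\lambda_{2,n}$, every Fatou component has connectivity $1$, $2$ or $3$, and $m(\Uc)=3$.
\item For $\lambda=\lambda_{3,n}$, every Fatou component has finite connectivity, and there is one of connectivity $2^j+2$ for each $j\geq0$.
\end{enumerate}
Both $\lambda_{1,n}$ and $\lambda_{2,n}$ have the form $(a+o(1))\,b_n^2$, and $\lambda_{3,n}$ may be any point of $S_n$.
\end{teoremA}

These parameters tend to $0$, so they eventually satisfy $|\lambda|<\mathcal{C}(a)$. We also recover \cite[Theorem B]{Can2}. With $a$ fixed, a hyperbolic component is a connected component of the set of $\lambda\in\com^*$ for which $B_{a,\lambda}$ is hyperbolic.

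\begin{teoremB}
Let $a\in\dis^*$. For every large $n$, the circle $S_n$ lies in a hyperbolic component
\[
\Omega_n\subset\{\lambda\,:\,|b_{n+1}|^2<|\lambda/a|<|b_n|^2\}.
\]
Thus the $\Omega_n$ are distinct and multiply connected, surround $\lambda=0$, and shrink to it. Every map in $\Omega_n$ has Fatou components of arbitrarily large finite connectivity.
\end{teoremB}

The proof in \cite{Can2} follows Fatou components as $\lambda$ moves. On top of the results of \cite{Can1}, it uses a quasiconformal surgery, a family of polynomial-like maps, an ordered coding of the components which surround $0$, and an analysis of how they pinch. Each configuration then needs its own continuity argument, and for a) the parameter $a$ is taken real. Canela, Jarque and Paraschiv \cite{CJP} extended c) to a larger family and described the connectivities which appear, again relying on polynomial-like maps. Luo \cite{Luo} constructs general hyperbolic maps with finitely connected Fatou components by surgery, but that construction does not place them in a prescribed family.

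We follow one orbit instead. Since $b_n\to0$ doubly exponentially, a crude Lipschitz bound shows that the orbit of $c_-$ stays within $o(|b_n|)$ of the orbit of $c$ for $n$ steps whenever $|\lambda|\leq|b_n|^2$ (Proposition~\ref{shadow}). This gives the parameters for c) directly. For $\lambda=\mu b_n^2$ the next point of the orbit is $\mu+o(1)$, and Hurwitz's theorem at $\mu=a$ gives the parameters for both a) and b). None of the tools listed above is needed, and no result of \cite{Can1,Can2,CJP} is assumed.

Several ideas are borrowed. The trapping mechanism of Lemma~\ref{estimates} is McMullen's \cite{McM1}. The picture described in Section~\ref{prelim}, and the idea of raising the connectivity by pulling back a component which surrounds $0$, are due to Canela \cite{Can1,Can2}; we give direct proofs of the part that we need. The two targets for the critical orbit, a zero near $a$ and a small round annulus, are those of \cite{Can2}. The maximal B\"ottcher domain also appears in \cite{Can1,Can2,CJP}, and our changes of scale are in the spirit of rescaling limits \cite{Kiwi,Luo}.

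Section~\ref{prelim} describes the Fatou components for small $\lambda$. Section~\ref{critical} contains the estimate on the critical orbit. Theorems A and B are deduced in Section~\ref{proofs}.

\section{Preliminaries on the Fatou components of the perturbed maps}\label{prelim}

Zeros, poles and critical points are counted with multiplicity. We use the Riemann--Hurwitz formula in the following form (see \cite[\S5.4]{Bear} and \cite{Ste}).

\begin{thm}[Riemann--Hurwitz formula]
Let $g$ be a non-constant rational map, $V$ a domain of finite connectivity, and $U$ a component of $g^{-1}(V)$. If $g:U\to V$ has degree $d$ and $r$ critical points, then $m(U)$ is finite and
\begin{equation}\label{RH}
m(U)-2=d\,(m(V)-2)+r.
\end{equation}
\end{thm}

From now on we fix $a\in\dis^*$ and a number $\rho\in(|a|,1)$, and we write $B=B_a$ and $f=B_{a,\lambda}$. We have
\begin{equation}\label{cube}
|B(z)|\leq|z|^3\ \text{ if }|z|\leq1,\qquad |B(z)|\geq|z|^3\ \text{ if }|z|\geq1.
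\end{equation}
Rolle's theorem for the real function $x\mapsto B(xa)/a^4$ on $[0,1]$ gives a critical point $c$ with $0<|c|<|a|$. By symmetry in the unit circle, $1/\overline{c}$ is also critical. Together with the double critical points $0$ and $\infty$, these are all six critical points of $B$, so $c$ and $1/\overline{c}$ are simple. The only zeros of $B$ are $0$ and $a$, so \eqref{cube} gives
\begin{equation}\label{decay}
0<|b_n|\leq|c|^{3^n}\qquad(n\geq0).
\end{equation}
By the implicit function theorem, $f$ has critical points $c_-=c+O(\lambda)$ and $c_+=1/\overline{c}+O(\lambda)$ which are holomorphic in $\lambda$ near $0$. We put $v_k=f^k(c_-)$.

For $\lambda\neq0$ the map $f$ has degree $6$, with a triple pole at $\infty$, a double pole at $0$ and a simple pole at $1/\overline{a}$. Let $\eps=|\lambda/a|^{1/5}$ and
\[
R=\{\eps/2<|z|<2\eps\},\qquad P=\{|z|\leq12\eps^3\},\qquad E=\{|z|>1/\rho\}\cup\{\infty\}.
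\]

\begin{lemma}\label{estimates}
There is $\delta>0$ such that the following hold for $0<|\lambda|<\delta$.
\begin{enumerate}[a)]
\item $f(R)\subset P$, $f(P)\subset E$, and $|f(z)|\geq|z|^2$ on $E$.
\item $|f|<\rho$ on the circle $|z|=\rho$, and $2\eps<|v_k|<\rho$ for $k=0,1,2$.
\item The critical points of $f$ are $\infty$, which is double, and the simple ones $0$, $c_-$, $c_+\in E$ and five points of $R$. The zeros of $f$ are five points of $R$ and a point $z_0$ with $|z_0|>2\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $\lambda$, \eqref{cube} gives $|f|\leq8\eps^3+4\eps^3$ on $R$, $|f|\geq|a|/(144\eps)-1$ on $P$, and $|f(z)|\geq|z|^3-|\lambda|$ on $E$. This proves a). Statement b) follows from \eqref{cube} and \eqref{decay}, because $f\to B$ locally uniformly in $\dis^*$ as $\lambda\to0$.

For c), write $\lambda=at^5$, so that $|t|=\eps$. As $t\to0$,
\[
\frac{f(tu)}{at^3}\longrightarrow\frac{1}{u^2}-u^3
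\]
locally uniformly in $\com^*$. The limit has simple zeros where $u^5=1$ and simple critical points where $u^5=-2/3$. By Hurwitz's theorem, $f$ has five simple zeros and five simple critical points in $R$, and also a zero $z_0$ near $a$. We have now found all six zeros and all ten critical points. Finally, $c_+\in E$ because $|c|<\rho$.
\end{proof}

In the rest of this section, $0<|\lambda|<\delta$.

\begin{propo}[{cf.\ \cite[Theorem 2.5]{Can1}}]\label{skeleton}
The following hold.
\begin{enumerate}[a)]
\item $A^*(\infty)$ is simply connected, and $|z|>\rho$ on it.
\item $f^{-1}(A^*(\infty))$ has two components: $A^*(\infty)$ and a simply connected $T_0\supset P$.
\item $f^{-1}(T_0)$ has two components: a doubly connected $A_0\supset R$ and a simply connected $D_0\ni z_0$.
\end{enumerate}
None of these four Fatou components contains $c_-$.
\end{propo}

\begin{proof}
Let $W_k$ be the component of $f^{-k}(E)$ containing $\infty$. These domains increase and their union is $A^*(\infty)$. Suppose that $W_k$ is simply connected and that $|z|>\rho$ on it, as is true for $W_0=E$. By Lemma~\ref{estimates}, $W_{k+1}$ misses the circle $|z|=\rho$, and so lies outside it. As it contains $E$, it contains exactly four poles and three critical points. Then \eqref{RH} gives $m(W_{k+1})=2-4+3=1$. This proves a). Since $|v_2|<\rho$, it also shows that $c_-\notin f^{-2}(A^*(\infty))$, which gives the last assertion.

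The only pole outside $A^*(\infty)$ is $0$. Hence $f^{-1}(A^*(\infty))$ has just one more component $T_0$, which contains $P$ and is mapped with degree $2$. It misses $R$, because $f(R)\subset T_0$. So its only critical point is $0$, and $m(T_0)=2-2+1=1$.

The component $A_0$ of $f^{-1}(T_0)$ containing $R$ has exactly five critical points. Its degree $d$ is the number of zeros in it, so $d\geq5$, and \eqref{RH} gives $m(A_0)=7-d\leq2$. Since $R$ separates the points $0,\infty\notin A_0$, the domain $A_0$ is not simply connected. Thus $m(A_0)=2$ and $d=5$. The remaining component $D_0$ contains $z_0$ and is mapped conformally onto $T_0$.
\end{proof}

\begin{lemma}\label{connectivity}
Assume that $c_-\in A(\infty)$. Then $f$ is hyperbolic, and every Fatou component $U$ other than $A^*(\infty)$ and $T_0$ satisfies exactly one of the following.
\begin{enumerate}[a)]
\item $f^k(U)=D_0$ for some $k\geq0$. Then $m(U)=1$.
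\item $f^k(U)=A_0$ for some $k\geq0$. Then $m(U)$ is finite. It equals $2$ if the orbit of $U$ avoids $\Uc$, and it equals $3$ if $U=\Uc$.
\end{enumerate}
\end{lemma}

\begin{proof}
All critical orbits tend to $\infty$. Such a map is hyperbolic and its Fatou set is $A(\infty)$ \cite[Theorems 8.6 and 19.1]{Mi}. The dichotomy then follows from Proposition~\ref{skeleton}. The components $U,\dots,f^{k-1}(U)$ are distinct, and the only critical point that they can contain is the simple point $c_-$.

In case a), each step of the orbit has $r\leq1$, and hence $d\geq r+1$. If the image is simply connected, \eqref{RH} gives connectivity $2-d+r\leq1$, so $m(U)=1$ by induction on $k$. In case b), formula \eqref{RH} for $f^k:U\to A_0$ says that $m(U)-2$ is the number of critical points of $f^k$ in $U$. This number is $0$ if the orbit of $U$ avoids $\Uc$, and $1$ if $U=\Uc$.
\end{proof}

We say that a Fatou component other than $A^*(\infty)$ and $T_0$ \emph{surrounds} $0$ if it contains a Jordan curve which separates $0$ from $\infty$.

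\begin{lemma}\label{doubling}
If a finitely connected Fatou component $V$ surrounds $0$, then some component $V'$ of $f^{-1}(V)$ surrounds $0$ and satisfies $m(V')-2=2(m(V)-2)$.
\end{lemma}

\begin{proof}
Let $Y$ be the component of $f^{-1}(\wcom\setminus P)$ containing $0$. It misses $R$, so it lies in the disk $|z|\leq\eps/2$. In this disk $f$ has no zero, and $0$ is its only pole and its only critical point. Therefore $f:Y\setminus\{0\}\to\com\setminus P$ is a connected unbranched covering of degree $2$.

A Jordan curve around $0$ in $V\subset\com\setminus P$ generates the fundamental group of $\com\setminus P$. So its preimage in $Y$ is a single Jordan curve, and $V'=Y\cap f^{-1}(V)$ is connected. By the argument principle this curve encloses a zero or a pole of $f$, which can only be the pole $0$. Now apply \eqref{RH} with $d=2$ and $r=0$.
\end{proof}

\section{Critical dynamics of the perturbed maps}\label{critical}

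In this section we compare the orbit of $c_-$ under $f$ with the orbit of $c$ under $B$. It costs nothing more to treat a whole equipotential through $c$.

The basin of $0$ under $B$ is $\dis$, and $c$ is its only critical point other than $0$. By B\"ottcher's theorem and its extension up to the first critical point \cite[Theorems 9.1 and 9.3]{Mi}, there are $s\in(0,1)$ and a univalent map $\psi:\{|\zeta|<s\}\to\dis$ such that $\psi(0)=0$, $B(\psi(\zeta))=\psi(\zeta^3)$, and $c$ lies on the boundary $\Gamma$ of the image of $\psi$. The set $\Gamma$ is connected, being the boundary of a simply connected domain.

Each $w\in\Gamma$ is a limit of points $\psi(\zeta_j)$ with $\zeta_j\to\zeta$ and $|\zeta|=s$, so $B^n(w)=\psi(\zeta^{3^n})$ for $n\geq1$. Hence $\Gamma$ is a compact subset of $\dis$, and $|B^n(w)|\sim|\psi'(0)|\,s^{3^n}$ uniformly on $\Gamma$. Since $c\in\Gamma$,
\begin{equation}\label{level}
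|B^n(w)|/|b_n|\longrightarrow1\quad\text{uniformly for }w\in\Gamma.
\end{equation}

\begin{propo}\label{shadow}
As $n\to\infty$ we have $f^k(z)=B^k(w)+o(|b_n|)$, uniformly for
\[
|\lambda|\leq|b_n|^2,\qquad w\in\Gamma,\qquad|z-w|\leq|b_n|^{4/3},\qquad0\leq k\leq n.
\]
\end{propo}

\begin{proof}
Put $\eta=|b_n|^{1/3}$ and $L=16+\max_{\overline{\dis}}|B'|$. By \eqref{decay}, $L^n\eta\to0$. So it suffices to prove that, for large $n$,
\[
|f^k(z)-B^k(w)|\leq L^k\eta^4\qquad(0\leq k\leq n).
\]
This holds for $k=0$. Assume it for some $k<n$. By \eqref{cube} and \eqref{level},
\[
\eta/2\leq|B^n(w)|^{1/3}\leq|B^k(w)|\leq\max_{w'\in\Gamma}|w'|<1.
\]
Since $L^n\eta^4=o(\eta)$, we get $\eta/4\leq|f^k(z)|\leq1$ once $n$ exceeds a bound which depends only on $a$. Therefore
\[
|f^{k+1}(z)-B^{k+1}(w)|\leq(L-16)L^k\eta^4+\frac{\eta^6}{(\eta/4)^2}\leq L^{k+1}\eta^4.\qedhere
\]
\end{proof}

If $n$ is large and $|\lambda|\leq|b_n|^2$, then $|\lambda|<\delta$ and $|c_--c|=O(|\lambda|)<|b_n|^{4/3}$. So the proposition applies to $z=c_-$ and $w=c$, and gives
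\begin{equation}\label{orbit}
v_k=b_k+o(|b_n|)\quad\text{uniformly for }|\lambda|\leq|b_n|^2,\ 0\leq k\leq n.
\end{equation}
We use these estimates at two scales of $\lambda$.

\begin{co}\label{fifth}
If $n$ is large and $\lambda\in S_n$, then $v_n\in A_0$ and $\Uc$ surrounds $0$.
\end{co}

\begin{proof}
On $S_n$ we have $\eps=|b_n|$. Let $N$ be the open $|b_n|^{4/3}$-neighbourhood of $\Gamma$. By Proposition~\ref{shadow} and \eqref{level}, $f^n(N)\subset R\subset A_0$. As $N$ is connected and contains $c_-$, it lies in $\Uc$. It also contains the Jordan curve $\psi(\{|\zeta|=s'\})$ for $s'<s$ close to $s$, and this curve encloses $0$.
\end{proof}

\begin{co}\label{square}
Let $\lambda=\mu b_n^2$. As $n\to\infty$, we have $v_{n+1}\to\mu$ and $v_{n+2}\to B(\mu)$, locally uniformly for $\mu\in\dis^*$.
\end{co}

\begin{proof}
By \eqref{orbit}, $v_n/b_n\to1$. Hence $v_{n+1}=B(v_n)+\mu\,(b_n/v_n)^2\to\mu$. The second limit follows because $f\to B$ locally uniformly in $\dis^*$.
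\end{proof}

\section{Escaping parameters: proof of Theorems A and B}\label{proofs}

Throughout this section $n$ is large.

\begin{proof}[Proof of Theorem A]
We start with statement c). Let $\lambda\in S_n$. By Corollary~\ref{fifth} and Lemma~\ref{connectivity}, $c_-\in A(\infty)$, every Fatou component has finite connectivity, and $\Uc$ is triply connected and surrounds $0$. Applying Lemma~\ref{doubling} $j$ times gives a component of connectivity $2^j+2$.

For the other two statements, let $y_n$ be any sequence tending to $0$. By Corollary~\ref{square}, the functions $\mu\mapsto v_{n+2}-y_n$ are holomorphic near $a$ and converge there to $B$, which vanishes at $a$. Hurwitz's theorem gives $\mu_n\to a$ such that
\begin{equation}\label{target}
v_{n+2}=y_n\quad\text{and}\quad v_{n+1}=a+o(1)\qquad\text{for }\lambda=\mu_nb_n^2.
\end{equation}

For statement a), take $y_n=0$. Then $v_{n+1}$ is a zero of $f$ outside $R$, so $v_{n+1}=z_0\in D_0$. Thus $c_-\in A(\infty)$, and every component whose orbit passes through $\Uc$ falls under Lemma~\ref{connectivity}~a). By that lemma, $m(\Uc)=1$ and every Fatou component has connectivity $1$ or $2$.

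For statement b), take $y_n=|b_n|^{2/5}$. Then $y_n/\eps=|a/\mu_n|^{1/5}\to1$, so $v_{n+2}\in R\subset A_0$ and $c_-\in A(\infty)$. By Lemma~\ref{connectivity}, $m(\Uc)=3$ and $V=f^{n+1}(\Uc)$ is doubly connected. By the same lemma, it only remains to show that $m(U)\leq3$ when the orbit of $U$ passes through $\Uc$. In that case $f^k(U)=V$ for some $k$.

Fix an open disk $\Delta$ centred at $a$, independent of $n$, on whose closure $|c|<|z|<1$ and $|B(z)|<|a|$. It has two properties.
\begin{itemize}
\item \emph{$V\subset\Delta$.} On $\partial\Delta$ none of $z$, $B(z)$, $B^2(z)$ vanishes. So $f^3\to B^3$ uniformly there, and $|f^3|<\rho$ on $\partial\Delta$. On the other hand $f^3(V)=A^*(\infty)$, so $|f^3|>\rho$ on $V$. Hence $V$ misses $\partial\Delta$, and it contains $v_{n+1}$, which lies in $\Delta$ by \eqref{target}.
\item \emph{The only point of $\Delta$ on a critical orbit is $v_{n+1}$.} Indeed, $v_0,\dots,v_n$ have modulus at most $|c|+o(1)$ by \eqref{orbit}. The orbit of $v_{n+2}$ and all the other critical orbits lie in the forward invariant set $R\cup P\cup E$, which misses $\Delta$.
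\end{itemize}
Let $\Delta'$ be the component of $f^{-k}(\Delta)$ containing $U$. The proper map $f^k:\Delta'\to\Delta$ is branched at most over $v_{n+1}$. A connected finite covering of a punctured disk is a punctured disk, so $v_{n+1}$ has a single preimage $x\in\Delta'$. The points $x,\dots,f^{k-1}(x)$ avoid $R\cup P\cup E$. So the only critical point that can occur among them is $c_-$, which is simple and, not being periodic, occurs at most once. Thus $f^k$ has at most one critical point in $\Delta'$, counted with multiplicity. Formula \eqref{RH} for $f^k:U\to V$ gives $m(U)\leq3$.
\end{proof}

For the last sentence of Theorem B, and only there, we use the stability of hyperbolic maps: in a connected holomorphic family of hyperbolic rational maps of fixed degree, any two Julia sets are related by a homeomorphism of $\wcom$. Indeed, locally the Julia set moves holomorphically (\cite{MSS}, \cite[Theorem 4.2]{McM2}), and a holomorphic motion over a disk extends to the sphere \cite{Slo}.

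\begin{proof}[Proof of Theorem B]
By Corollary~\ref{fifth} and Lemma~\ref{connectivity}, all parameters of $S_n$ are hyperbolic. Let $\Omega_n$ be the component containing $S_n$ of the open set of hyperbolic parameters with $0<|\lambda|<\delta$, and let
\[
X=\{\lambda\in\Omega_n\,:\,c_-\in A(\infty)\text{ and }|v_k|>\rho\text{ for all }k\geq n+2\}.
\]
This set contains $S_n$, where $v_{n+2}\in A^*(\infty)$. It is open, because the orbit of $c_-$ enters $E$ after finitely many steps. If $\lambda\in\Omega_n\setminus X$, then either $c_-$ converges to a finite attracting cycle, or $|v_k|\leq\rho$ for some $k\geq n+2$. In the second case $|v_k|<\rho$ or $|v_{k+1}|<\rho$, by Lemma~\ref{estimates}~b). These conditions persist for nearby parameters, so $\Omega_n\setminus X$ is also open. Hence $X=\Omega_n$.

By Corollary~\ref{square} and \eqref{cube}, for all large $j$ we have $|v_{j+2}|\leq|a|^3+o(1)<\rho$ on the circle $|\lambda|=|a||b_j|^2$. So $\Omega_n$ misses these circles for $j=n$ and $j=n+1$. The circle $S_n$ lies between them, since $|b_{n+1}|^2\leq|b_n|^6<|b_n|^5<|b_n|^2$. Therefore $\Omega_n$ lies between them too, which is the stated inclusion. In particular, $\Omega_n$ is relatively compact in $\{0<|\lambda|<\delta\}$, so it is a whole hyperbolic component.

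Finally, by stability, every map in $\Omega_n$ has the same connectivities of Fatou components as the maps in $S_n$, to which Theorem A~c) applies.
\end{proof}

\end{document}
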